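\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\overline X}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{On the cotangent cohomology of parametrized curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Greuel and Le which
computes $T^1$ and $T^2$ for the deformation functors attached to the
normalization and the parametrization of a reduced curve singularity
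$X\subset(\C^n,0)$. The groups are read off from the Jacobian matrix.
The formulas involving the Tjurina number reduce to one identity for
the discriminant of a projection of $X$ to a line. We prove it without
Deligne's theorem on smoothing components. For space curves and for
Gorenstein curves in $4$-space we use neither smoothings nor structure
theorems, but linear algebra over $\C\{x\}$.
\end{abstract}
\maketitle

\section{Introduction}

A reduced curve singularity $X\subset Y=(\C^n,0)$ can be given by
equations or by its parametrization
$$\varphi:\X\longrightarrow X\subset Y,$$
where $\X$ is the normalization. Depending on which of these spaces may
vary, one obtains several deformation functors. Buchweitz \cite{Bu}
related their cotangent cohomology groups by exact sequences, and the
case of plane curves is worked out in \cite[Chapter II.2]{GLS}. For
arbitrary $n$, Greuel and Le \cite[Theorem 1]{GL} determined $T^1$ and
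$T^2$ for eight such functors. In particular the
$\mathcal A_e$-codimension of $\varphi$ is $(n-3)\delta+e$, where $e$
is the Deligne number, and for the main classes of curves $e$ may be
replaced by the Tjurina number $\tau$.

The purpose of this note is a simpler proof of the whole theorem. The
proof in \cite{GL} works through two braids of exact sequences and a
third diagram comparing them, but its depth lies in the results it
quotes. The first is Deligne's theorem that every smoothing component
has dimension $e$. This was proved by global methods in \cite{De}, and
locally in \cite{GLo} from a general theorem on smoothing components.
The others are the smoothability and the vanishing of $T^2_X$ for
space curves and for Gorenstein curves in $4$-space. Their standard
proofs rest on the structure theorems of Hilbert--Burch and
Buchsbaum--Eisenbud (cf.\ \cite{Sch}, \cite{BE}, \cite{He}).

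We quote none of these results. In Section 2 all the groups are
expressed at once through the Jacobian matrix. In Section 3 we regard
$\OO_X$ as a free module over $\C\{x\}$, and $\tau=e$ becomes the
statement that a certain length equals the order of the discriminant.
For a smoothable unobstructed curve, both numbers count the
ramification points of $x$ on a smooth fibre. For space curves and
Gorenstein curves in $4$-space the equality comes from the fact that a
matrix and its transpose have the same elementary divisors, and the
same computation gives $T^2_X=0$. Section 4 states the theorem and
collects the pieces, and Section 5 contains the application to
$\mathcal A$-equivalence. From deformation theory we need only the
general facts recalled at the beginning of Section 2 and before
Proposition \ref{smooth}.

Several of the ideas have earlier sources. Proposition \ref{formal}
condenses the sequences of \cite{Bu} as they are used in \cite{GL}.
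Lemma \ref{vector} consists of known facts, for which we include short
proofs: part 1 is in \cite{GL}, the lifting of derivations in part 2
is a case of Seidenberg's theorem \cite{Se}, and part 3 goes back to
Euler and Dedekind. The identity $\sigma=\Delta$ of Section 3 is the
equality of the Tjurina and Milnor numbers of a function on a curve.
It was conjectured for space curves by Goryunov \cite{Go}, and proved
by Mond and van Straten \cite{MS} for smoothable curves with $T^2_X=0$
(see also \cite{dG}). That is the closest earlier work, and Proposition
\ref{smooth} is a conservation argument in the spirit of \cite{MS} and
\cite{GLo}. Commutators and the trace pairing are standard tools for
the Hilbert scheme of points in the plane \cite[Chapter 1]{Na}. We do
not know of an earlier use of them to prove $\tau=e$, as in Proposition
\ref{matrix}.

\section{Cotangent cohomology of maps and curve singularities}

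Let $X\subset Y=(\C^n,0)$ be a reduced curve singularity with $r$
branches. Dimensions are taken over $\C$. Our notation is as follows.

\medskip
\begin{tabular}{ll}
$P=\C\{x_1,\dots,x_n\}$: & the local ring of $Y$;\\
$A=P/I$: & the local ring of $X$, with $I=\langle f_1,\dots,f_k\rangle$;\\
$B=\bigoplus_{i=1}^r\C\{t_i\}$: & the ring of $\X$, with total ring of fractions $K$;\\
$Q=B/A$: & an $A$-module of dimension $\delta$;\\
$v=(\dot\varphi^{(1)},\dots,\dot\varphi^{(n)})\in B^n$: &
 the derivative of $\varphi$ by $\partial_t=(\partial/\partial t_i)_{i=1}^r$;\\
$w\in B^n$: & $v$ divided by the $\gcd$ of its coordinates;\\
$V$: & the image of $Bv$ in $Q^n$;\\
$mt$, $mt_i$: & the multiplicities of $X$ and of its branches.
\end{tabular}
\medskip

\noindent Further, $\tau=\dim T^1_X$, $\mu=2\delta-r+1$,
$m_1=\dim T^0_{\X}/T^0_X$ (see Lemma \ref{vector}) and
$e=3\delta-m_1$.

We recall the groups $T^i$ (cf.\ \cite{Bu}, \cite[Section II.1 and
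Appendix C]{GLS}). For a germ $Z$ with cotangent complex $L_Z$, the
$T^i_Z(M)$ are the cohomology groups of $D_Z(M)=\Hom(L_Z,M)$, which is
an exact functor of the module $M$. The argument $M=\OO_Z$ is omitted.
If $Z$ is smooth, $D_Z(M)$ is the module of derivations with values in
$M$, placed in degree $0$. A finite map $f:W\to Z$ induces
$$D_Z(\OO_Z)\xrightarrow{\ f^\star\ }D_Z(\OO_W)
 \xleftarrow{\ \dot f\ }D_W(\OO_W).$$
The map can be deformed with both spaces fixed, with $Z$ varying, with
$W$ varying, or with both varying. The corresponding groups
$$T^i_{W\bs W\to Z/Z},\qquad T^i_{W\bs Z},\qquad T^i_{W/Z},\qquad
 T^i_{W\to Z}$$
are $H^{i-1}$ of $D_Z(\OO_W)$ and of the mapping cones of $f^\star$,
$\dot f$ and $(f^\star,\dot f)$, respectively.

For our curve, $T^0_X(M)=\Hom_A(\Omega^1_X,M)$ and $T^1_X(M)$ are given
by the exact sequence
\begin{equation}\label{jac}
0\to T^0_X(M)\to M^n\xrightarrow{\ d^*_M\ }\Hom_A(I/I^2,M)
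 \to T^1_X(M)\to0,
\end{equation}
where $M^n=\Hom_A(\Omega^1_Y\otimes A,M)$ and
$d^*_M(a)(f)=\sum_j a_j\,\partial f/\partial x_j$. If
$\mathrm{Rel}\subset P^k$ is the module of relations among the $f_l$
and $\mathrm{Kos}$ is generated by the Koszul relations, then
\begin{equation}\label{T2}
T^2_X=\Coker\bigl(A^k\to\Hom_P(\mathrm{Rel}/\mathrm{Kos},A)\bigr)
 \subset\Ext^1_P(I,A)=\Ext^2_P(A,A).
\end{equation}
This space has finite dimension, the singularity being isolated.

\begin{proposition}\label{formal}
For $Z=X$ or $Z=Y$, and $i=1,2$, we have
\begin{align*}
T^i_{\X\bs\X\to Z/Z}&\cong T^{i-1}_Z(B), &
T^1_{\X/Z}&\cong T^0_Z(B)/Bv, & T^2_{\X/Z}&\cong T^1_Z(B),\\
T^i_{\X\bs Z}&\cong T^{i-1}_Z(Q), &
T^1_{\X\to Z}&\cong T^0_Z(Q)/V, & T^2_{\X\to Z}&\cong T^1_Z(Q).
\end{align*}
\end{proposition}

\begin{proof}
In degrees $\ge0$ the cone of $f^\star$ has the cohomology of $D_Z(Q)$.
For $Z=X$ this holds because $D_X$ is exact, and for $Z=Y$ because the
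cone is $P^n\to B^n$. This gives the first column. The complex
$D_{\X}(B)$ is $T^0_{\X}=B\partial_t$ in degree $0$, and
$\dot f(\partial_t)=v$. So letting $\X$ vary divides $H^0$ by the image
of $Bv$ and leaves $H^1$ unchanged.
\end{proof}

Put $c=n-1$ and choose generic linear coordinates $x,y_1,\dots,y_c$ on
$Y$. Then $x$ has order $mt_i$ on the $i$-th branch, $A$ and $B$ are
free of rank $mt$ over $R=\C\{x\}$, and (if $c\geq1$) $y_1$ generates
$K$ over the fraction field of $R$. Let $M^c\subset M^n$ consist of the
vectors with $x$-coordinate $0$. Away from the origin $X$ is smooth
with local coordinate $x$, so that $d^*_M:M^c\to\Hom_A(I/I^2,M)$ is an
isomorphism there. Hence, for finitely generated $M$,
\begin{equation}\label{generic}
\begin{gathered}
d^*_M|_{M^c}\text{ has a cokernel of finite dimension,}\\
\text{and it is injective if $M$ is torsion free.}
\end{gathered}
\end{equation}
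In particular $\dim T^1_X(M)<\infty$.

\begin{lemma}\label{vector}
\begin{enumerate}
\item[1.] $B^n=Bw\oplus B^c$, $T^0_X(B)=Bw$, and
$Bw/Bv\cong\bigoplus_i\C\{t_i\}/\langle t_i^{mt_i-1}\rangle$ has
dimension $mt-r$.
\item[2.] $T^0_X\subset T^0_{\X}$, and $V\cong T^0_{\X}/T^0_X$ has
dimension $m_1$.
\item[3.] If $n=2$, then $d^*_Q=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The $\gcd$ of the coordinates of $v$ is $\dot x$, of order $mt_i-1$
on the $i$-th branch. So $w=v/\dot x$ has $x$-coordinate $1$. The map
$d^*_B$ kills $w$ by the chain rule, and it is injective on $B^c$.

2. By part 1 a derivation of $A$ has the form $g\partial_t$ with
$g\in K$. Suppose that $g$ has a pole of order $p\ge1$ on the $i$-th
branch. Choose a large $q$, not divisible by $p+1$, with $t_i^q\in A$.
Applying $g\partial_t$ repeatedly to $t_i^q$ gives elements of $A$ of
orders $q-l(p+1)$ for all $l\geq0$, which is absurd. Hence $g\in B$.
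Now $T^0_X=\{g\partial_t\mid g\in B,\ gv\in A^n\}$ is the kernel of the
surjection $T^0_{\X}\to V$.

3. Write $A=R[y]/\langle f\rangle$ with $f$ monic, and
$f(T)=(T-y)\sum_lq_lT^l$ with $q_l\in A$. Lagrange interpolation at the
roots of $f$ gives $bf_y=\sum_l\Tr_{B/R}(bq_l)\,y^l$ for $b\in B$. Thus
$f_yB\subset A$. Since $f_x=-(\dot y/\dot x)f_y\in f_yB$, also
$f_xB\subset A$.
\end{proof}

\section{The discriminant and the Deligne number}

Put $N=\Hom_A(I/I^2,A)$. By \eqref{generic} we may regard $A^c$ as a
submodule of $N$. Write $M^*=\Hom_R(M,R)$, embed $A$ in $A^*$ by the
trace form, and set
$$\sigma=\dim N/A^c,\qquad \Delta=\dim A^*/A.$$
Thus $\Delta$ is the order of the discriminant of $A$ over $R$.

\begin{lemma}\label{reduce}
$\tau-e=\sigma-\Delta$.
\end{lemma}

\begin{proof}
The discriminant of $\C\{t\}$ over $\C\{t^m\}$ has order $m-1$. So the
steps of $A\subset B\subset B^*\subset A^*$ have codimensions $\delta$,
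$mt-r$ and $\delta$, and $\Delta=2\delta+mt-r$. Dividing the two middle
terms of \eqref{jac} by $A^c$ gives the exact sequence
$$0\to T^0_X\xrightarrow{\ \xi\mapsto\xi(x)\ }A\to N/A^c\to T^1_X\to0.$$
The image of $T^0_X$ has codimension $m_1$ in $B\dot x$, hence
$m_1+mt-r$ in $B$. Therefore $\sigma=\tau+m_1+mt-r-\delta$, and
$\sigma-\Delta=\tau+m_1-3\delta$.
\end{proof}

The semi-universal deformation of $X$ can be embedded in the product of
$Y$ with its base space, and the tangent space of the base is $T^1_X$
(cf.\ \cite[Section II.1]{GLS}). The curve is \emph{unobstructed} if
this base is smooth, and \emph{smoothable} if the fibres over some arc
$\gamma(s)$ through its origin are smooth for $s\ne0$. A complete
intersection is unobstructed because every perturbation of a regular
sequence is flat, and smoothable by Sard's theorem.

\begin{proposition}\label{smooth}
If $X$ is smoothable and unobstructed, then $\tau=e$.
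\end{proposition}

\begin{proof}
Let $\mathcal X$ be the smoothing induced by
$\gamma:(\C,0)\to(\C^\tau,0)$, with ideal $\mathcal I\subset P\{s\}$
and local ring $\OO$. Put
$$\mathcal N=\Hom(\mathcal I,\OO),\qquad
 \mathcal M=\Coker(\OO^c\to\mathcal N),$$
the map being given by the $\partial/\partial y_j$. By flatness the
restriction $\mathcal N\to N$ has kernel $s\mathcal N$. It is also
surjective. Indeed, for $u\in\C^\tau=T^1_X$ the arc
$\gamma(s)+\epsilon u$, with $\epsilon^2=0$, induces an embedded first
order deformation of $\mathcal X$. This is an element of $\mathcal N$
whose restriction has class $u$ in $N/d^*_A(A^n)$, and the elements of
$d^*_A(A^n)$ obviously lift.

Hence $\mathcal M/s\mathcal M=N/A^c$. As $A^c\to N$ is injective, the
snake lemma shows that $s$ is a non-zerodivisor on $\mathcal M$. So
$\mathcal M$ is free of rank $\sigma$ over $\C\{s\}$, and its
restriction to a nearby fibre $\mathcal X_s$ has total length $\sigma$.
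At a point of the smooth curve $\mathcal X_s$, with local parameter
$t$, the normal module is $\C\{t\}^n$ modulo the tangent vector. So
this restriction is $\C\{t\}/\langle dx/dt\rangle$. Thus $\sigma$ is
the total ramification of $x$ on $\mathcal X_s$, that is, the number of
zeros of its discriminant, counted with multiplicity.

The parameters $s,x$ form a regular sequence in $\OO$, so $\OO$ is
finite and free over $\C\{x,s\}$. Its discriminant is holomorphic in
$(x,s)$ and has order $\Delta$ in $x$ for $s=0$. Hence $\sigma=\Delta$,
and Lemma \ref{reduce} applies.
\end{proof}

\begin{proposition}\label{matrix}
If $n=3$, or if $n=4$ and $X$ is Gorenstein, then $\tau=e$ and
$T^2_X=0$.
\end{proposition}

\begin{proof}
\emph{The complex of commutators.} Let $E=\End_R(A)$, which contains
$A$ as the multiplication operators. Let
$$C:\quad E\to E^c\to\cdots\to E^c\to E$$
be the Koszul complex of the commuting operators $z_j=[y_j,-]$ on $E$.
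The regular sequence $y_j\otimes1-1\otimes y_j$ in $P\otimes_RA$ gives
a $P$-free Koszul resolution of $A$, and $\Hom_P(-,A)$ turns it into
$C$. So $H^p(C)=\Ext^p_P(A,A)$. In particular $H^0(C)=A$ and
$H^1(C)=N$. A cocycle $a\in A^c\subset E^c$ defines the extension
$A[\epsilon]$ of $A$ by $A$ on which $y_j$ acts as $y_j+\epsilon a_j$.
On it $f\in I$ acts as $\epsilon\sum_ja_j\,\partial f/\partial y_j$, so
these cocycles give our submodule $A^c\subset N$. By Lemma \ref{reduce}
and \eqref{T2} it suffices to show that $\sigma=\Delta$ and that
$H^2(C)$ is torsion free.

The form $\Tr(UU')$ on $E$ is perfect, it restricts to the trace form
of $A$, and the $z_j$ are skew-adjoint for it. We note three
consequences.
\begin{enumerate}
\item[(a)] \emph{The last differential of $C$ has image $A^\perp$.}
Since $H^1(C)=N$ is torsion free, so is the cokernel of the injection
$E/A\to E^c$. This injection therefore splits. Its transpose, which is
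the last differential up to signs, maps onto $(E/A)^*=A^\perp$.
\item[(b)] \emph{Let $A\subset W\subset E$, with the form perfect on
$W$, and put $S=W/A$. Then $S^*=W\cap A^\perp$ embeds in $S$ with
codimension $\Delta$.} As $S$ is free, $W\to A^*$ is surjective with
kernel $S^*$. On $A$ this map is injective, with cokernel of dimension
$\Delta$.
\item[(c)] \emph{The operator $z=z_1$ is injective on $E/A$.} If
$zU\in A$, then $zU\in A\cap A^\perp=0$. So $U$ commutes with $y_1$,
hence with $K$, and $U$ is multiplication by $U(1)\in A$.
\end{enumerate}

\emph{The case $n=3$.} By (a), $H^2(C)=E/A^\perp=A^*$ is torsion free.
With $S=E/A$, the complex $S\to S^2\to S^*$ induced by $C$ has $N/A^2$
as its only cohomology. It is the cone of the map $z$ from $(S\to S)$
to $(S\to S^*)$. The cone of an injective map has the cohomology of the
cokernel, so by (c) we get an exact sequence
$$0\to N/A^2\to S/zS\xrightarrow{\ z_2\ }S^*/zS\to0$$
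of finite dimensional spaces. By (b), $\sigma=\dim S/S^*=\Delta$.

\emph{The Gorenstein case, $n=4$.} Here $A^*\cong A$ as an $A$-module.
A generator $\lambda$ defines the perfect symmetric form $\lambda(ab)$
on $A$. Let $E_+\supset A$ and $E_-$ be the modules of self-adjoint and
of skew-adjoint operators for this form. The decomposition
$E=E_+\oplus E_-$ is orthogonal for the trace form, and the $z_j$
interchange the summands. So $C$ is the direct sum of the complexes
$$C_-:\ E_-\to E_+^3\to E_-^3\to E_+,\qquad
  C_+:\ E_+\to E_-^3\to E_+^3\to E_-,$$
which are transposes of each other up to signs.

We claim that $H^2(C_-)=0$. The form $\lambda(ab)$ identifies $E$ with
$$A\otimes_RA=\C\{x,y,y'\}/(\mathfrak a+\mathfrak a'),$$
where $\mathfrak a$ is generated by the $f_l(x,y)$ and the prime
exchanges $y$ and $y'$. Taking adjoints becomes this exchange, and
$z_j$ becomes multiplication by $y_j-y_j'$. Lift a cocycle in $E_-^3$
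to series $u_j=-u_j'$. Then $\sum u_jz_j$ lies in
$\mathfrak a+\mathfrak a'$ and is invariant, so it equals $g+g'$ with
$g=\sum_l f_l(x,y)p_l(x,y,y')$. Putting $y'=y$ gives $g(x,y,y)=0$.
Therefore
$$g=\sum_l f_l(x,y)\bigl(p_l(x,y,y')-p_l(x,y,y)\bigr)=\sum_jh_jz_j
 \quad\text{with }h_j\in\mathfrak a.$$
Now $(u_j-h_j+h_j')$ is another lift of the cocycle, and
$\sum(u_j-h_j+h_j')z_j=0$ in $\C\{x,y,y'\}$. There the $z_j$ form a
regular sequence, so this lift is a Koszul boundary. The claim follows.

By the claim, the cokernel of $E_+^3\to E_-^3$ embeds in $E_+$ and is
free. The transpose $E_-^3\to E_+^3$ then has a free cokernel too.
Hence $H^2(C)$ is torsion free.

Next, $H^1(C_+)$ is a summand both of the torsion free module $N$ and
of the torsion module $N/A^3$, so it is zero. Put $S=E_+/A$ and
$L=E_-$. By (a), (c) and the claim, the complex
$L\to S^3\to L^3\to S^*$ induced by $C_-$ has $N/A^3$ as its only
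cohomology. It is the cone of $z$ from $(L\to S^2\to L)$ to
$(S\to L^2\to S^*)$. Since $z$ is injective on $S\oplus L=E/A$, we get
an exact sequence of finite dimensional spaces
$$0\to N/A^3\to S/zL\to(L/zS)^2\to S^*/zL\to0.$$
The maps $z:S\to L$ and $z:L\to S^*$ are transposes up to sign, so
$\dim L/zS=\dim S^*/zL$. Thus, by (b),
\[
\sigma=\dim S/zL-\dim S^*/zL=\dim S/S^*=\Delta.\qedhere
\]
\end{proof}

\section{Computation of $T^1$ and $T^2$}

We now state the theorem, numbering its parts as in \cite{GL}.

\begin{theorem}[Greuel--Le]\label{main}
Let $X\subset Y=(\C^n,0)$ be a reduced curve singularity, and put
$h=\dim\Hom_A(I/I^2,Q)$. All groups below have finite dimension, apart
from those in 2.(i) and 8.(i).
\begin{enumerate}
\item[1.]
 \begin{itemize}
 \item[(i)] $T^1_{\X\bs Y}\cong\Coker(T^0_Y\to T^1_{\X\bs\X\to Y/Y})
 \cong Q^n$ has dimension $n\delta$.
 \item[(ii)] $T^2_{\X\bs Y}=0$.
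 \end{itemize}
\item[2.]
 \begin{itemize}
 \item[(i)] $T^1_{\X/Y}\cong\Coker\dot\varphi=B^n/Bv$ has rank $n-1$
 over $B$.
 \item[(ii)] $T^2_{\X/Y}=0$.
 \end{itemize}
\item[3.]
 \begin{itemize}
 \item[(i)] $T^1_{\X\to Y}\cong\Coker(T^0_{\X}\to T^1_{\X\bs Y})\cong
 Q^n/V$ has dimension $n\delta-m_1=(n-3)\delta+e$.
 \item[(ii)] $T^2_{\X\to Y}=0$.
 \item[(iii)] For smoothable unobstructed $X$ the dimension in (i) is
 $(n-3)\delta+\tau$.
 \item[(iv)] It is $(n-3)\delta+\tau$ for complete intersections,
 $\tau-\delta$ for $n=2$, $\tau$ for $n=3$, and $\tau+\delta$ for
 Gorenstein curves with $n=4$.
 \end{itemize}
\item[4.]
 \begin{itemize}
 \item[(i)] $T^1_X\cong\Coker d^*_A$ has dimension $\tau$.
 \item[(ii)] If $I=\langle f_1,\dots,f_{n-1}\rangle$, with Jacobian
 matrix $J$, then $T^1_X\cong A^{n-1}/JA^n$.
 \item[(iii)] $T^2_X=0$ for complete intersections, for $n\le3$, and
 for Gorenstein curves with $n=4$.
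 \end{itemize}
\item[5.]
 \begin{itemize}
 \item[(i)] $T^1_{\X\to X}\cong\Coker(T^0_{\X}\to T^1_{\X\bs X})$ has
 dimension
 $$\dim T^1_{\X\bs X}-m_1=\dim T^1_{\X\to Y}+\dim T^1_X(Q)-h.$$
 \item[(ii)] $T^2_{\X\to X}\cong T^2_{\X\bs X}\cong T^1_X(Q)$.
 \item[(iii)] $\dim T^1_{\X\to X}-\dim T^2_{\X\to X}=n\delta-m_1-h$.
 \item[(iv)] For complete intersections this difference is
 $\tau-2\delta$.
 \item[(v)] For $n=2$, $T^1_{\X\to X}\cong T^1_{\X\to Y}$ and
 $T^2_{\X\to X}\cong Q$, of dimensions $\tau-\delta$ and $\delta$.
 \end{itemize}
\item[6.]
 \begin{itemize}
 \item[(i)] $T^1_{\X\bs X}\cong T^0_X(Q)=\Hom_A(\Omega^1_X,Q)$ has
 dimension $\dim T^1_{\X\to X}+m_1$.
 \item[(ii)] $T^2_{\X\bs X}\cong T^1_X(Q)\cong\Coker d^*_Q$, and
 $\dim T^1_{\X\bs X}-\dim T^2_{\X\bs X}=n\delta-h$.
 \item[(iii)] For complete intersections this difference is $\delta$,
 and $\dim T^2_{\X\bs X}\le(n-1)\delta$.
 \item[(iv)] For $n=2$, $T^1_{\X\bs X}\cong T^1_{\X\bs Y}$ and
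 $T^2_{\X\bs X}\cong Q$, of dimensions $2\delta$ and $\delta$.
 \end{itemize}
\item[7.]
 \begin{itemize}
 \item[(i)] $T^1_{\X/X}\cong\Coker(T^0_{\X}\to T^0_X(B))\cong Bw/Bv
 \cong Bw_0/Bv_0$ has dimension $mt-r$. Here $w_0,v_0\in B^n$ have the
 entries $t_i^{n_{ij}-mt_i}$ and $t_i^{n_{ij}-1}$, where
 $n_{ij}=\ord_{t_i}\varphi^{(j)}$ and $t_i^\infty=0$.
 \item[(ii)] If $T^2_X=0$, then
 $$\dim T^2_{\X/X}=\tau+mt-r-
 \bigl(\dim T^1_{\X\to X}-\dim T^2_{\X\to X}\bigr).$$
 \item[(iii)] For complete intersections
 $\dim T^2_{\X/X}=2\delta+mt-r=\mu+mt-1$.
 \end{itemize}
\item[8.]
 \begin{itemize}
 \item[(i)] $T^1_{\X\bs\X\to X/X}\cong T^0_X(B)=Bw$ is free of rank $1$
 over $B$.
 \item[(ii)] $T^2_{\X/X}\cong T^2_{\X\bs\X\to X/X}\cong T^1_X(B)\cong
 \Coker d^*_B$.
 \end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
1--3. Take $Z=Y$ in Proposition \ref{formal}. We have $T^0_Y(M)=M^n$
and $T^1_Y(M)=0$, and Lemma \ref{vector} gives the rank of $B^n/Bv$ and
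$\dim V=m_1$. In 3.(iii) and 3.(iv) we have $e=\tau$ by Propositions
\ref{smooth} and \ref{matrix}.

4. Parts (i) and (ii) are \eqref{jac} for $M=A$, since for a complete
intersection $I/I^2$ is free on $f_1,\dots,f_{n-1}$. In that case,
which includes $n\le2$, we also have $\mathrm{Rel}=\mathrm{Kos}$ and so
$T^2_X=0$. Proposition \ref{matrix} gives the rest of (iii).

5 and 6. The isomorphisms in (i) and (ii) are the second row of
Proposition \ref{formal} for $Z=X$. By \eqref{jac} for $M=Q$ and Lemma
\ref{vector}.2,
$$\dim T^0_X(Q)-\dim T^1_X(Q)=n\delta-h,\qquad
 \dim T^1_{\X\to X}=\dim T^0_X(Q)-m_1.$$
These are the formulas in 5.(i), 5.(iii), 6.(i) and 6.(ii). For a
complete intersection $\dim T^1_X(Q)\le h=(n-1)\delta$ and
$m_1=3\delta-\tau$, whence 5.(iv) and 6.(iii). For $n=2$, Lemma
\ref{vector}.3 gives $T^0_X(Q)=Q^2=T^0_Y(Q)$ and $T^1_X(Q)\cong Q$,
whence 5.(v) and 6.(iv).

7 and 8. The first row of Proposition \ref{formal}, together with Lemma
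\ref{vector}.1, \eqref{jac} and \eqref{generic}, gives 7.(i) and 8.
Note that $Bw_0\cong B$ and $v_0=(t_i^{mt_i-1})_i\,w_0$. If $T^2_X=0$,
then $0\to A\to B\to Q\to0$ yields the exact sequence
$$0\to Bw/T^0_X\to T^0_X(Q)\to T^1_X\to T^1_X(B)\to T^1_X(Q)\to0.$$
Its first term has dimension $mt-r+m_1$, and counting dimensions gives
7.(ii). Substituting 5.(iv) gives 7.(iii).
\end{proof}

\begin{remark}
(1) In \cite{GL} the subspace $V$ in 3.(i) is written as
$(\OO_{\X}/\OO_X)\,v$, and the modules $Bw_0$, $Bv_0$ in 7.(i) are
written as sums over the coordinates. We have stated both formulas with
the meaning they have in the proof given there.

(2) Smoothability cannot be omitted from 3.(iii). Stevens
\cite[Section 1]{St} describes ten lines through the origin of $\C^6$
with $T^2_X=0$, $\tau=15$ and $e=20$.
\end{remark}

\section{Application to the $\mathcal A_e$-codimension}

The vector fields along $\varphi$ form the module $B^n$. Inside it, the
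extended tangent spaces to the orbits of $\varphi$ under left and under
left-right equivalence are $A^n$ and $A^n+Bv$ (cf.\
\cite[Part I.1]{Wa}). The quotients are $Q^n$ and $Q^n/V$, so parts 1
and 3 of Theorem \ref{main} give the codimension formulas of
\cite[Section 5]{GL}.

\begin{corollary}
The parametrization $\varphi$ of a reduced curve singularity
$X\subset(\C^n,0)$ satisfies
$$d_e(\varphi,\mathcal L)=n\delta,\qquad
 d_e(\varphi,\mathcal A)=n\delta-m_1=(n-3)\delta+e.$$
Here $e=\tau$ if $X$ is smoothable and unobstructed, if $n\le3$, or if
$n=4$ and $X$ is Gorenstein.
\end{corollary}

\begin{thebibliography}{GLS}
\bibitem[BE]{BE} Buchsbaum, D.A.; Eisenbud, D.: \emph{Algebra
structures for finite free resolutions, and some structure theorems for
ideals of codimension 3.} Amer. J. Math. \textbf{99}, 447--485 (1977).
\bibitem[Bu]{Bu} Buchweitz, R.-O.: \emph{Contributions \`a la th\'eorie
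des singularit\'es.} Th\`ese, Universit\'e Paris VII (1981).
\bibitem[De]{De} Deligne, P.: \emph{Intersections sur les surfaces
r\'eguli\`eres.} In: SGA 7 II, Lect. Notes Math. \textbf{340}, 1--38
(1973).
\bibitem[dG]{dG} de Gregorio, I.: \emph{Deformations of functions and
$F$-manifolds.} Bull. London Math. Soc. \textbf{38} (2006).
\bibitem[Go]{Go} Goryunov, V.: \emph{Functions on space curves.}
arXiv:math/9708213 (1997).
\bibitem[GL]{GL} Greuel, G.-M.; Le, C.T.: \emph{On deformations of maps
and curve singularities.} arXiv:0707.4290 (2007).
\bibitem[GLo]{GLo} Greuel, G.-M.; Looijenga, E.: \emph{The dimension of
smoothing components.} Duke Math. J. \textbf{52}, 263--272 (1985).
\bibitem[GLS]{GLS} Greuel, G.-M.; Lossen, C.; Shustin, E.:
\emph{Introduction to Singularities and Deformations.} Springer (2007).
\bibitem[He]{He} Herzog, J.: \emph{Deformationen von Cohen-Macaulay
Algebren.} J. Reine Angew. Math. \textbf{318}, 83--105 (1980).
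\bibitem[MS]{MS} Mond, D.; van Straten, D.: \emph{Milnor number equals
Tjurina number for functions on space curves.} J. London Math. Soc. (2)
\textbf{63}, 177--187 (2001).
\bibitem[Na]{Na} Nakajima, H.: \emph{Lectures on Hilbert Schemes of
Points on Surfaces.} Univ. Lecture Ser. \textbf{18}, Amer. Math. Soc.
(1999).
\bibitem[Sch]{Sch} Schaps, M.: \emph{Deformations of Cohen-Macaulay
schemes of codimension 2 and non-singular deformations of space
curves.} Amer. J. Math. \textbf{99}, 669--685 (1977).
\bibitem[Se]{Se} Seidenberg, A.: \emph{Derivations and integral
closure.} Pacific J. Math. \textbf{16}, 167--173 (1966).
\bibitem[St]{St} Stevens, J.: \emph{Non-smoothable curve
singularities.} arXiv:2504.00854 (2025).
\bibitem[Wa]{Wa} Wall, C.T.C.: \emph{Finite determinacy of smooth
map-germs.} Bull. London Math. Soc. \textbf{13}, 481--539 (1981).
\end{thebibliography}
\end{document}
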